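# A short proof of the Kammeyer–Kionke theorem on Gassmann triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kammeyer and Kionke proved that two almost conjugate subgroups of a finite group are conjugate if one of three kinds of cycle type occurs in the coset action. We give one short proof for all three cases. The two subgroups can be made to meet a suitable conjugacy class in the same *set*. Both then lie in the normalizer of that set, with index dividing an explicit greatest common divisor. The argument also shows that the existence of a nontrivial Gassmann triple of index $n$ containing an $\ell$-cycle depends only on $\gcd(n,\ell)$.

## 1. Introduction

Let $G$ be a finite group. A *Gassmann triple* $(G;H_1,H_2)$ is given by two subgroups with $|C\cap H_1|=|C\cap H_2|$ for every conjugacy class $C$ of $G$. In particular $|H_1|=|H_2|$, and we call $[G:H_1]$ the *index* of the triple. The triple is *trivial* if $H_1$ and $H_2$ are conjugate.

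Call a prime *exceptional* if it equals $11$ or $(q^k-1)/(q-1)$ for some prime power $q$ and some $k\ge 3$.

**Theorem 1** (Kammeyer–Kionke [4, Theorem 1]). *Let $(G;H_1,H_2)$ be a Gassmann triple of index $n$. Suppose that some $g\in G$ acts on $G/H_1$ with cycle type*

1. *$(1,2,2,\dots,2)$, or*
2. *$(a_1,\dots,a_r,\ell)$, where $\ell>1$ is coprime to $na_1\cdots a_r$, or*
3. *$(a_1,\dots,a_r,\ell)$, where $\ell$ is a non-exceptional prime not dividing $a_1\cdots a_r$.*

*Then the triple is trivial.*

Applications to Dedekind zeta functions and to Riemannian coverings are given in [4].

### Previous work

The case of prime index follows from work of Burnside and Feit [2, Corollary 4.5]. The case $\ell=2$ of (3) is due to Chinburg, Hamilton, Long and Reid [1, Corollary 1.4] and, as reported in [4], independently to Stark.

The only proof of the full theorem that I know is the one in [4]. It treats (1) separately, and obtains (2) and (3) from a chain of eight statements. It splits the normal subgroup generated by the $\ell$-cycles into a direct product, proves that the factors act primitively, and applies Rudio's separation argument. For (3) it also develops an induction principle for blocks, which recovers the character of a block by averaging over an auxiliary subgroup. Along the way it uses Jordan's theorem on derangements, the Schur–Zassenhaus theorem, and the theorems of Burnside and Feit.

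### What is new

Section 2 proves Theorem 1 in three short steps. The main new point is Step 2: after conjugation, $H_1$ and $H_2$ lie in a common subgroup, with index dividing both $n$ and the number of fixed points of a suitable power of $g$. This settles (1) and (2) at once and leaves only index $\ell$ in (3). The direct product decompositions, the primitivity argument, the induction principle, and the results of Rudio, Jordan and Schur–Zassenhaus are no longer needed.

Section 3, which is not needed for Theorem 1, uses the same steps to prove a sharp result for cycles of arbitrary length. It strengthens (2) and (3).

Two ideas in Step 1 come from [4]. One is the parity test for involutions [4, Proposition 6]. The other is that the permutation character determines the number of common fixed points of a set of cycles [4, Corollary 10]. We prove what we need of both, the second by a different argument. No result of [4] is assumed.

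### The one external input

Cases (1) and (2) use only elementary counting. At the end of case (3) we use basic character theory and the standard list of transitive groups of prime degree. The list rests on the classification of finite simple groups; see [3, Theorem 1.2(1) and Comment 4].

> A transitive permutation group of prime degree $p$ is one of the following, in its natural action:
>
> - a subgroup of $\mathrm{AGL}_1(p)$;
> - $A_p$ or $S_p$, with $p\ge5$;
> - a group between $\mathrm{PGL}_k(q)$ and $\mathrm{P\Gamma L}_k(q)$, with $k\ge2$ and $p=(q^k-1)/(q-1)$;
> - $\mathrm{PSL}_2(11)$ or $M_{11}$ with $p=11$, or $M_{23}$ with $p=23$.

The groups $A_p$ for $p\geq 5$, $\mathrm{PGL}_2(q)$ and $M_{23}$ are $3$-transitive. Hence:

**(P)** *A transitive group of non-exceptional prime degree $p$ is a subgroup of $\mathrm{AGL}_1(p)$ or is $3$-transitive.*

The proof in [4] also depends on the classification, through Feit's result on Gassmann triples. We do not assume that result, but we do not remove the dependence either. For $n=\ell$, case (3) says that there is no nontrivial triple of non-exceptional prime index, and I know no classification-free proof of this.

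## 2. Proof of Theorem 1

Put $X=G/H_1$ and $Y=G/H_2$. An element $h\in G$ with conjugacy class $h^G$ fixes $n\,|h^G\cap H_i|/|h^G|$ points of $G/H_i$. So $h$ has the same number $\chi(h)$ of fixed points on $X$ and on $Y$. This has two standard consequences.

- **(A)** *Each $h\in G$ has the same cycle type on $X$ and $Y$.* Indeed, the equations $\chi(h^m)=\sum_{j\mid m}j\,n_j$ recursively determine the number $n_j$ of its cycles of length $j$.
- **(B)** *Each subgroup $K\le G$ has the same number of orbits on $X$ and $Y$,* namely $|K|^{-1}\sum_{h\in K}\chi(h)$.

In cases (2) and (3), replace $g$ by $g^{a_1\cdots a_r}$. Then $g$ acts as an *$\ell$-cycle*: it permutes $\ell$ points cyclically and fixes all others. The *support* of a permutation is the set of points it moves.

Let $C$ be the conjugacy class of $g$. For a point $z$ of $X$ or $Y$, put
$$C_z=\{c\in C: cz=z\}.$$
Then $C_{hz}=hC_zh^{-1}$, so all the sets $C_z$ have the same size $|C\cap H_1|=|C\cap H_2|$. Let $x\in X$ be a point with stabilizer $H_1$.

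### Step 1. There is a point $y\in Y$ with $C_y=C_x$.

Since the sizes agree, it suffices to find a point of $Y$ fixed by all of $C_x$. By (A), the following remarks about elements $a,b\in C$ hold both on $X$ and on $Y$.

*Case (1).* As a permutation, the involution $a$ conjugates $ab$ to its inverse, so it permutes the fixed points of $ab$. Hence $\chi(ab)$ is odd exactly when the unique fixed point of $a$ is fixed by $ab$, that is, by $b$. The elements of $C_x$ all have the same fixed point in $X$, so they all have the same fixed point in $Y$.

*Cases (2) and (3).* The supports of $a$ and $b$ are disjoint exactly when $\chi(ab)=n-2\ell$. So the graph on $C_x$ that joins two cycles when their supports meet is the same for $X$ and for $Y$. Taking the union of the supports in each connected component gives precisely the orbits of $\langle C_x\rangle$ of size greater than one. Thus $\langle C_x\rangle$ has equally many such orbits on $X$ and $Y$. By (B), it also has equally many fixed points. It fixes $x$, so it fixes a point of $Y$.

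### Step 2. A common overgroup of small index.

Replacing $H_2$ by a conjugate, we may assume that it is the stabilizer of $y$. Since $C_x=C_y$, both $H_1$ and $H_2$ lie in
$$M=\{h\in G: hC_xh^{-1}=C_x\}.$$
The fibres of the map $z\mapsto C_z$ on $X$ are the translates of $B=Mx$. Each has size $d=[M:H_1]=[M:H_2]$. Both $X$ and the fixed point set $\{z\in X:g\in C_z\}$ of $g$ are unions of fibres. Therefore
$$d \mid \gcd\bigl(n,\chi(g)\bigr).$$

In case (1) we have $\chi(g)=1$. In the other cases $\chi(g)=n-\ell$, so $d\mid\gcd(n,\ell)$. If $d=1$, then $H_1=M=H_2$. **This proves (1) and (2), and leaves only $d=\ell$ in (3).**

### Step 3. The case $d=\ell$ of (3).

Choose $c\in C$ that moves $x$. Then $c$ moves every point of $B$, so its support in $X$ is exactly $B$. It also moves $y$, which $H_2$ fixes. Hence $\langle H_2,c\rangle$ has fewer orbits than $H_2$ on $Y$, and by (B) also on $X$. It follows that *$H_2$ is intransitive on $B$*, since otherwise $c$ would preserve every $H_2$-orbit in $X$.

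We show that $H_2$ fixes a point of $B$. Apply (P) to the group that $M$ induces on $B$.

*Suppose this group lies in $\mathrm{AGL}_1(\ell)$.* The image of $H_2$ is intransitive, so it contains no nonzero translation. It therefore embeds in $\mathbb F_\ell^\times$ and is cyclic. A generator is an affine map other than a nonzero translation, so it has a fixed point.

*Suppose this group is $3$-transitive.* Then $H_1$ is $2$-transitive on $B\setminus\{x\}$, so its permutation character there is $1+\psi$, with $\psi\neq1$ irreducible. Put $\Delta=H_2x\subsetneq B$ and $L=H_1\cap H_2$. If $\Delta=\{x\}$, we are done. Otherwise $L$ preserves the nonempty proper subset $\Delta\setminus\{x\}$ of $B\setminus\{x\}$, so $\psi|_L$ contains the trivial character. By Frobenius reciprocity, $\operatorname{Ind}_L^{H_1}1$ contains $1+\psi$. Comparing degrees gives
$$|\Delta|=[H_2:L]=[H_1:L]\ge \ell-1.$$
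(This is the classical character form of Fisher's inequality.) So $B\setminus\Delta$ is a single point, which $H_2$ fixes.

In both cases $H_2$ lies in a conjugate of $H_1$. Since $|H_1|=|H_2|$, the triple is trivial. ∎

## 3. A sharp form for cycles of any length

For $2\le\ell\le n$, call the pair $(n,\ell)$ *realizable* if there is a nontrivial Gassmann triple $(G;H_1,H_2)$ of index $n$ in which some element acts on $G/H_1$ as an $\ell$-cycle.

**Theorem 2.** *Let $2\le \ell\le n$ and $e=\gcd(n,\ell)$. Then $(n,\ell)$ is realizable if and only if $e>1$ and $(e,e)$ is realizable.*

*Proof.* It suffices to show that $(n,\ell)$ is realizable if and only if $(d,d)$ is realizable for some divisor $d>1$ of $e$, because this condition depends only on $e$.

Suppose that $(G;H_1,H_2)$ realizes $(n,\ell)$. Steps 1 and 2 apply to any cycle of length $\ell>1$. They give $M$, $B=Mx$ and $d\mid e$. Since the triple is nontrivial, $d>1$. Put $B'=My$.

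All the sets $C_z$ have the same size, so $B$ is the intersection of the supports in $X$ of the elements of the nonempty set $C\setminus C_x$. For a cycle $c$, the space $(c-1)\mathbb Q[X]$ consists of the vectors with coordinate sum zero that vanish outside the support of $c$. Hence
$$\bigcap_{c\in C\setminus C_x}(c-1)\,\mathbb Q[X]$$
is the sum-zero subspace of $\mathbb Q[B]$. The same holds with $Y$ and $B'$ in place of $X$ and $B$.

Since the characters agree, there is a $G$-isomorphism $\mathbb Q[X]\to\mathbb Q[Y]$. It carries one intersection onto the other. So $B$ and $B'$ have the same permutation character of $M$, and $(M;H_1,H_2)$ is a nontrivial Gassmann triple of index $d$. Any $c\in C\setminus C_x$ cyclically permutes the $\ell/d$ fibres that make up its support, one of which is $B$. Thus $c^{\ell/d}$ lies in $M$ and acts on $B$ as a $d$-cycle. So $(d,d)$ is realizable.

For the converse we use the standard wreath product construction. Let $d>1$ divide $e$. Let $B,B'$ be non-isomorphic transitive $M$-sets of size $d$ with the same character $\theta$, and let $u\in M$ act on $B$ as a $d$-cycle. Put $s=n/d$. The group $G=M\wr S_s$ acts transitively on
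$$X=B\times\{1,\dots,s\}\quad\text{and}\quad Y=B'\times\{1,\dots,s\}.$$
An element $(m_1,\dots,m_s)\pi$ has $\sum_{\pi(i)=i}\theta(m_i)$ fixed points on each set, so the point stabilizers give a Gassmann triple of index $n$.

The stabilizer of $(b,1)\in X$ is $M_b\times(M\wr S_{s-1})$. It fixes no point of $B'\times\{1\}$ because $B\not\cong B'$, and no other point of $Y$ because $d>1$. So the triple is nontrivial. Finally, $(u,1,\dots,1)\,(1\ 2\ \cdots\ \ell/d)$ acts on $X$ as an $\ell$-cycle. ∎

By Theorem 1, $(e,e)$ is not realizable when $e$ is a non-exceptional prime. Passing to the $a_1\cdots a_r$-th power as before, we obtain a common strengthening of (2) and (3).

**Corollary 3.** *Let $(G;H_1,H_2)$ be a Gassmann triple of index $n$. Suppose that some element acts on $G/H_1$ with cycle type $(a_1,\dots,a_r,\ell)$, where $\ell>1$ is coprime to $a_1\cdots a_r$. If $\gcd(n,\ell)$ is $1$ or a non-exceptional prime, then the triple is trivial.*

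For example, a $4$-cycle forces triviality whenever $n\equiv2\pmod 4$. This cycle type is not covered by Theorem 1.
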